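\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Uniqueness of the Equations for Gravitation\\ with the Riemann Tensor and of the\\ 4-Index Energy-Momentum Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 4-index equations for gravitation are derived from the 4-index conservation law alone. In four dimensions every identically conserved local expression with the symmetries of the Riemann tensor is shown to be a constant combination of the double dual of the Riemann tensor and a cosmological term. The expression may contain derivatives of any order and additional fields, and neither linearity, covariance nor an action is assumed. For a generic four-dimensional metric the 4-index equations are also shown to follow from their contraction and the conservation law. The classification fails in every dimension $d\ge5$. The conserved 4-index form of the Einstein equations, and with it the gravitational part of the source, is unique for $d=4,5$ and for no larger $d$.
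\end{abstract}

\section{Introduction}

The Weyl tensor $C_{iklm}$ describes gravitation outside the sources, but it is absent from the Einstein equations. To retain it, Zakir \cite{Za} proposed the 4-index equations
\begin{equation}
R_{iklm}-\frac{R}{2(d-1)}\gamma_{iklm}=\kappa T_{iklm},\qquad
\gamma_{iklm}=g_{il}g_{km}-g_{im}g_{kl}, \label{Z}
\end{equation}
where $d\geq 4$ is the dimension and $R_{km}=g^{il}R_{iklm}$. The source is $T_{iklm}=V_{iklm}+T^{(m)}_{iklm}$. Here $T^{(m)}_{iklm}$ is built algebraically from the matter tensor $T_{km}$, and the trace-free part $V_{iklm}$ is ascribed to the gravitational field. The conservation law
\begin{equation}
\nabla^iT_{iklm}=0 \label{cons}
\end{equation}
follows from (\ref{Z}) in the vacuum, but in general not inside matter.

Moulin \cite{Mo} examined a one-parameter family of such equations and found that (\ref{cons}) selects the left side
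\begin{equation}
H_{iklm}=\frac{1}{d-3}\Big(-R_{iklm}+g_{il}R_{km}-g_{im}R_{kl}+g_{km}R_{il}-g_{kl}R_{im}-\frac R2\gamma_{iklm}\Big). \label{H}
\end{equation}
For $d=4$ this is the double dual of the Riemann tensor. It obeys
\begin{equation}
\nabla^iH_{iklm}=0,\qquad g^{il}H_{iklm}=R_{km}-\tfrac12g_{km}R. \label{Hprop}
\end{equation}
Labbi \cite{La} proved that, up to a factor, it is the only identically conserved tensor of its type that is \emph{linear in the Riemann tensor}. Navarro's degree bound \cite{Na} reduces the case of covariant expressions with \emph{at most second derivatives} to the linear one when $d=4$.

For two indices a bound on the order is indispensable. Lovelock's theorem \cite{Lo} covers second order and has recently been extended to third order \cite{NN3}. At fourth order there are infinitely many conserved tensors, and at high order there are even non-variational ones \cite{NN}.

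Two questions therefore remain. The first is whether higher derivatives or other fields allow other 4-index equations, and so other tensors $V_{iklm}$. The second is whether the 4-index equations can be derived at all. The variation of the action in \cite{Za,Mo} gives only their contraction, and the trace-free part is then a definition of $V_{iklm}$.

In the present paper we answer both questions. The results hold in any signature, and the terms used are defined in Section 2.

\medskip\noindent
(I) \emph{For $d=4$, every conserved local expression with the symmetries of the Riemann tensor, of any finite order in the metric and in any other fields, is}
\begin{equation}
P_{iklm}=a\,\gamma_{iklm}+b\,H_{iklm},\qquad a,b=\text{const}. \label{main}
\end{equation}

\noindent
(II) \emph{For $d=4$ and $d=5$, the only such expression whose contraction is the Einstein tensor is $H_{iklm}$.}

\medskip\noindent
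(III) \emph{For a generic metric in $d=4$, let $T_{iklm}$ be any smooth field with the symmetries of the Riemann tensor, local or not. If it satisfies (\ref{cons}) and its contraction satisfies the Einstein equations with cosmological constant $\Lambda$, then}
\begin{equation}
H_{iklm}+\frac{\Lambda}{3}\gamma_{iklm}=\kappa T_{iklm},\qquad V_{iklm}=-\frac1\kappa C_{iklm}. \label{field}
\end{equation}

\noindent
(IV) \emph{For every $d\ge5$ there are conserved covariant polynomial expressions of arbitrarily high order. For $d\ge6$ they can be chosen trace-free. Thus (I) fails for all $d\ge5$, and (II) fails for all $d\ge6$.}

\medskip\noindent
(V) \emph{For every $d\ge4$, a conserved covariant expression in the metric alone that is smooth at flat space has the form (\ref{main}) to first order in the weak field.}

\medskip
The proof of (I) and (II) combines two known tools. One is the condition that conservation places on the highest derivatives \cite{Lo,AP}. The other is an algebraic integrability condition, which for trace-free fields in four dimensions is Buchdahl's constraint \cite{Bu}. The new point is that together they exclude all derivatives above the second. It is well known that Buchdahl's constraint severely restricts spin-2 fields \cite{BS}, and (III) rests on a precise generic form of this fact. In (IV) we use Gromov's device of passing to the adjoint of an underdetermined operator \cite{Gr}.

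\section{The conservation law and its integrability condition}

We call $S_{iklm}$ a \emph{curvature tensor} if $S_{iklm}=-S_{kilm}=S_{lmik}$ and $S_{i[klm]}=0$. It is \emph{transverse} to $\xi$ if $\xi^iS_{iklm}=0$. The \emph{$r$-jet} of a field at a point is the list of its partial derivatives of orders $0,\dots,r$.

A \emph{local expression} is a set of smooth functions
\begin{equation}
P_{iklm}(x,g,\partial g,\dots,\partial^rg,\phi,\partial\phi,\dots,\partial^r\phi)
\end{equation}
with the symmetries of a curvature tensor, given in one coordinate system. Here $\phi$ stands for finitely many unconstrained fields, and we may take $r\ge2$. The functions need only be defined on a connected open set of their arguments, so denominators and roots are allowed. No transformation law is assumed, so pseudotensors and background structures are included.

We call $P$ \emph{conserved} if $\nabla^iP_{iklm}=0$ for all fields in its domain, with $\nabla$ given by the usual tensor formula. This is the usual requirement that the equations $P_{iklm}=\kappa T_{iklm}$ imply (\ref{cons}) by an identity.

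For two curvature tensors put
\begin{equation}
[R,S]_{lm}=R^{ikn}{}_{l}S_{iknm}-R^{ikn}{}_{m}S_{iknl}.
\end{equation}
By the Ricci identity, $\nabla^i\nabla^kS_{iklm}$ is a nonzero constant multiple of $[R,S]_{lm}$. The terms with the Ricci tensor drop out because $S_{iklm}$ is antisymmetric in $i,k$. Hence
\begin{equation}
\nabla^iS_{iklm}=0\quad\Longrightarrow\quad[R,S]=0. \label{int}
\end{equation}
Every jet is the jet of some field, so for a conserved expression $[R,P]=0$ holds identically in its arguments.

At fixed $g$ and $\partial g$, the Riemann tensor is an affine function of $\partial^2g$ that takes all curvature tensors as values. The variation $\delta g_{ik,lm}=h_{ik}\xi_l\xi_m$ changes it by
\begin{equation}
\rho_{iklm}(\xi,h)=\tfrac12(h_{im}\xi_k\xi_l+h_{kl}\xi_i\xi_m-h_{il}\xi_k\xi_m-h_{km}\xi_i\xi_l).
\end{equation}
We use two standard facts. First, the variations of $\partial^2g$ that leave the Riemann tensor unchanged are spanned by those with $h_{ik}=\xi_iv_k+v_i\xi_k$. Second,
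\begin{equation}
\rho(\xi,\eta\otimes\eta)=\rho(\eta,\xi\otimes\xi)=-\tfrac12\,\omega\otimes\omega,\qquad\omega_{ik}=\xi_i\eta_k-\xi_k\eta_i, \label{omega}
\end{equation}
and these tensors span all curvature tensors, since sectional curvatures determine a curvature tensor. They still span if $(\xi,\eta)$ is restricted to a dense set.

We also need the following remark. Suppose a matrix depends polynomially on some tensors and is injective for one choice of them in Euclidean signature. Then one of its maximal minors is a nonzero polynomial. All signatures are equivalent over $\mathbb C$, so in every signature the matrix is injective on a dense open set of real tensors. We call such tensors \emph{generic}.

\medskip\noindent
\textbf{Lemma 1.} \emph{If $[R,S]=0$ for all $R$ in an open set of curvature tensors, then $S$ is a multiple of $\gamma$.}

\smallskip\noindent
\emph{Proof.} The condition is linear in $R$, so it holds for all $R$. After complexification it suffices to treat Euclidean signature. Take an orthonormal frame and $R=\omega\otimes\omega$ with $\omega=e_1\wedge e_2$. Then $[R,S]_{23}=2S_{1213}$, so $S_{1213}=0$ in every orthonormal frame. The quadratic form $S(e_1,y,e_1,y)$ on $e_1^\perp$ is therefore a multiple of $|y|^2$. Planes with a common line thus have equal sectional curvature, and so all planes do. $\square$

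\medskip\noindent
\textbf{Lemma 2.} \emph{Let $S$ be a curvature tensor in $d=4$, or a trace-free curvature tensor in $d=5$. For generic $(R,\xi)$, the equations}
\begin{equation}
\xi^iS_{iklm}=0,\qquad[R,S]=0 \label{sys}
\end{equation}
\emph{imply $S=0$.}

\smallskip\noindent
\emph{Proof.} By the remark above, one Euclidean example in each dimension is enough. Take $\xi=e_0$, and let Greek indices run over $1,\dots,d-1$. The first equation says that $S$ has only Greek components. The second becomes
\begin{equation}
R_{\alpha\beta\nu\lambda}S_{\alpha\beta\nu\mu}-R_{\alpha\beta\nu\mu}S_{\alpha\beta\nu\lambda}=0,\qquad
R_{\alpha\beta\nu0}S_{\alpha\beta\nu\mu}=0. \label{split}
\end{equation}

For $d=4$, with $p,q=1,2,3$, write
\[
S_{\alpha\beta\lambda\mu}=\epsilon_{\alpha\beta p}\epsilon_{\lambda\mu q}s_{pq},\quad
R_{\alpha\beta\lambda\mu}=\epsilon_{\alpha\beta p}\epsilon_{\lambda\mu q}A_{pq},\quad
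R_{\alpha\beta\nu0}=\epsilon_{\alpha\beta p}B_{p\nu}.
\]
The matrices $s$ and $A$ are symmetric, and the cyclic identity requires only ${\rm tr}\,B=0$. The left sides of (\ref{split}) are $2(As-sA)_{\lambda\mu}$ and $2\epsilon_{\nu\mu q}(sB)_{q\nu}$. So $s$ commutes with $A$, and $sB$ is symmetric.

Choose $A={\rm diag}(1,2,3)$, which makes $s$ diagonal. Choose $B_{12}=B_{23}=B_{31}=1$, with all other entries zero. Then $(sB)_{12}=s_{11}$ while $(sB)_{21}=0$, and likewise cyclically. Hence $s=0$.

For $d=5$, let $J_p$ and $\bar J_p$ ($p=1,2,3$) be the antisymmetric $4\times4$ matrices of left and right multiplication by the quaternion units. They form an orthogonal basis of 2-forms, each with $J_{\alpha\beta}J_{\alpha\beta}=4$. A trace-free curvature tensor in four dimensions is
\[
S=\sum_{p,q}(w_{pq}J_p\otimes J_q+\bar w_{pq}\bar J_p\otimes\bar J_q),
\]
where $w$ and $\bar w$ are symmetric and trace-free. Give the Greek part of $R$ the same form, with both matrices equal to ${\rm diag}(c_1,c_2,c_3)={\rm diag}(-1,0,1)$. The first equation in (\ref{split}) reads
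\[
\sum_{p<q}(c_p-c_q)(w_{pq}J_pJ_q+\bar w_{pq}\bar J_p\bar J_q)=0.
\]
The six products are independent, so $w$ and $\bar w$ are diagonal.

Let $R_{\alpha\beta\nu0}$ be $\sum_p[(J_p)_{\alpha\beta}(v_p)_\nu+(\bar J_p)_{\alpha\beta}(\bar v_p)_\nu]$ minus its totally antisymmetric part, where the six vectors are arbitrary. The subtracted part does not contribute to (\ref{split}), because $S_{[\alpha\beta\nu]\mu}=0$. The second equation in (\ref{split}) reads
\[
\sum_p(w_{pp}J_p^Tv_p+\bar w_{pp}\bar J_p^T\bar v_p)=0.
\]
Choose $v_3=\bar v_3=0$, and choose the other vectors so that $J_1^Tv_1$, $J_2^Tv_2$, $\bar J_1^T\bar v_1$, $\bar J_2^T\bar v_2$ form a basis. Then $w_{11}=w_{22}=\bar w_{11}=\bar w_{22}=0$. Since the traces vanish, $S=0$. $\square$

\section{The field equations with the Riemann tensor in four and five dimensions}

Let $P$ be a conserved local expression, where either $d=4$, or $d=5$ and $P$ is trace-free. We work in a small rectangular box in the domain of $P$.

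\medskip\noindent
\emph{Higher derivatives and other fields.} Let $u$ be one component of $g$ or of $\phi$, and suppose that $P$ contains its derivatives $u_I=\partial^Iu$ only up to order $|I|=s$. If $u$ is a metric component, take $s\ge2$. Put
\begin{equation}
\sigma_u(\xi)=\sum_{|I|=s}\frac{\partial P}{\partial u_I}\,\xi^I.
\end{equation}
This is a curvature tensor, trace-free if $P$ is.

The derivatives of $u$ of order $s+1$ enter $\nabla^iP_{iklm}$ only through the differentiation of the $u_I$ with $|I|=s$. Varying them by $\delta u_I=\xi^I$, $|I|=s+1$, gives
\begin{equation}
\xi^i\sigma_u(\xi)_{iklm}=0. \label{trans}
\end{equation}

Now suppose that $u$ is a component of $\phi$ and $s\ge0$, or that $u$ is a metric component and $s\ge3$. Then neither $g$ nor the Riemann tensor depends on the $u_I$ of order $s$. Differentiating $[R,P]=0$ with respect to them gives
\begin{equation}
[R,\sigma_u(\xi)]=0.
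\end{equation}
By Lemma 2, $\sigma_u(\xi)=0$ on a dense set of jets and covectors, and hence everywhere by continuity. So $P$ does not contain the derivatives of $u$ of order $s$. Descending in $s$ for each $u$, we obtain
\begin{equation}
P=P(x,g,\partial g,\partial^2g).
\end{equation}

\medskip\noindent
\emph{Second derivatives.} Let $\sigma(\xi,h)$ be the derivative of $P$ along $\delta g_{ik,lm}=h_{ik}\xi_l\xi_m$. It is transverse to $\xi$ by (\ref{trans}). For $h_{ik}=\xi_iv_k+v_i\xi_k$ the Riemann tensor does not vary, so $[R,\sigma(\xi,h)]=0$, and Lemma 2 gives $\sigma(\xi,h)=0$. Therefore $P$ depends on $\partial^2g$ only through $R_{iklm}$.

Fix $x,g,\partial g$, and let $P'$ be the derivative of $P$ with respect to $R_{iklm}$ at some point. It is a linear map of curvature tensors. By (\ref{omega}),
\begin{equation}
P'(\omega\otimes\omega)=-2\sigma(\xi,\eta\otimes\eta)=-2\sigma(\eta,\xi\otimes\xi),
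\end{equation}
so this tensor is transverse to both $\xi$ and $\eta$.

\medskip\noindent
\emph{The case $d=5$.} If $\xi$ and $\eta$ span a nondegenerate plane, $P'(\omega\otimes\omega)$ is a trace-free curvature tensor on the three-dimensional orthogonal complement. Such a tensor vanishes, so $P'=0$. Thus $P$ is independent of $R_{iklm}$, and $[R,P]=0$ for an open set of $R$. By Lemma 1, $P$ is a multiple of $\gamma$. Since it is trace-free, $P=0$.

\medskip\noindent
\emph{The case $d=4$.} Let $\mathcal H$ be the linear map $R_{iklm}\mapsto H_{iklm}$. It is invertible: the contraction of $H$ determines the Ricci tensor, and then (\ref{H}) determines $R_{iklm}$. Since $H$ is conserved, the nonzero tensor $\mathcal H(\omega\otimes\omega)$ is also transverse to $\xi$ and $\eta$.

In four dimensions the curvature tensors transverse to two independent covectors form a one-dimensional space. Hence every $\omega\otimes\omega$ is an eigenvector of $\mathcal H^{-1}P'$. The eigenvalue depends continuously on $(\xi,\eta)$ and can take only finitely many values. The set of independent pairs is connected, so the eigenvalue is the same for all of them. These eigenvectors span, and therefore $P'=b\,\mathcal H$ with a scalar $b$.

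In linear coordinates $R^A$ on curvature tensors, the function $K=\mathcal H^{-1}P$ thus obeys $\partial K^A/\partial R^B=b\,\delta^A_B$. Given $B$, choose $A\ne B$. Then, with no summation,
\begin{equation}
\frac{\partial b}{\partial R^B}=\frac{\partial}{\partial R^A}\frac{\partial K^A}{\partial R^B}=0.
\end{equation}
So $b$ and $P-bH$ depend only on $x,g,\partial g$. By (\ref{int}), $[R,P-bH]=0$, and Lemma 1 gives
\begin{equation}
P=a(x,g,\partial g)\,\gamma+b(x,g,\partial g)\,H.
\end{equation}

With $D_i$ the total derivative, the conservation law is now
\begin{equation}
(D^ia)\gamma_{iklm}+(D^ib)H_{iklm}=0. \label{ab}
\end{equation}
For generic $H$ this linear system forces $D_ia=D_ib=0$. Indeed, take Euclidean signature and let the only independent nonzero components of $H$ be distinct numbers $H_{ikik}=\lambda_{ik}$. Then (\ref{ab}) contains the equations $D_ia+\lambda_{ik}D_ib=0$ for all $k\ne i$, which have only the zero solution.

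By continuity $D_ia=D_ib=0$ on the whole box. Varying $\partial^2g$ in these identities shows that $a$ and $b$ do not depend on $\partial g$. Varying $\partial g$ then shows that they do not depend on $g$, and so they do not depend on $x$ either. The constants agree on overlapping boxes, because $\gamma$ and $H$ are generically independent. The domain is connected, and (I) is proved.

\medskip
If $P$ is conserved and contracts to the Einstein tensor, then $P-H$ is conserved and trace-free. For $d=5$ it vanishes, as shown above. For $d=4$ it has the form (\ref{main}), with contraction $3ag_{km}+b(R_{km}-\frac12g_{km}R)=0$, so $a=b=0$. This proves (II). The trace-free part of $H_{iklm}=\kappa T_{iklm}$ then gives
\begin{equation}
V_{iklm}=-\frac{1}{(d-3)\kappa}\,C_{iklm},\qquad d=4,5. \label{V}
\end{equation}

\section{The passage from the 2-index to the 4-index equations}

Let $d=4$, and let $T_{iklm}$ be a smooth curvature tensor field such that
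\begin{equation}
\nabla^iT_{iklm}=0,\qquad R_{km}-\tfrac12g_{km}R+\Lambda g_{km}=\kappa g^{il}T_{iklm}.
\end{equation}
By (\ref{Hprop}), the field $U=\kappa T-H-\frac13\Lambda\gamma$ satisfies
\begin{equation}
g^{il}U_{iklm}=0,\qquad\nabla^iU_{iklm}=0,\qquad[R,U]=0. \label{U}
\end{equation}
We show that the jet of the metric at any point where $U\neq0$ lies in a fixed closed nowhere dense set.

The $N$-jet of one function has $n_N=\binom{N+4}{4}$ entries. Let $Z$ be the set of $N$-jets of pairs $(g,U)$ at a point for which $U\ne0$ and the three equations (\ref{U}) hold together with their derivatives up to orders $N$, $N-1$ and $N-2$, respectively. The set $Z$ is semialgebraic and independent of the coordinates.

Fix a point of $Z$. Near it write $U=\sum_{A=1}^{10}u^Ae_A(g)$, where the $e_A(g)$ form a smooth basis of trace-free curvature tensors. The jets of $(g,u)$ provide $20n_N$ variables. Since $U$ is not a multiple of $\gamma$, Lemma 1 and (\ref{omega}) give a non-null $\xi$ and an $h$ with $[\rho(\xi,h),U]\ne0$. By a linear change of coordinates we make $\xi=dx^0$.

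The map $U\mapsto\xi^iU_{iklm}$ is injective, because trace-free curvature tensors vanish in three dimensions. Hence ten of the equations $\nabla^iU_{iklm}=0$ can be solved, near our point, in the form
\begin{equation}
\partial_0u^A=F^A(g,\partial g,u,\partial_1u,\partial_2u,\partial_3u). \label{ev1}
\end{equation}
By the choice of $\xi$, one of the equations $[R,U]=0$ can be solved for $\partial_0^2g_*$, where $g_*$ is some metric component:
\begin{equation}
\partial_0^2g_*=F(g,\partial g,u,\text{ the other second derivatives of }g). \label{ev2}
\end{equation}

Order the jet variables first by total order. At equal order put the metric before $u$, then order by the number of $\partial_0$'s, and then put $g_*$ last. Each derivative of (\ref{ev1}) or (\ref{ev2}) expresses a different variable through earlier ones. There are $10n_{N-1}+n_{N-2}$ such equations. Near each of its points, $Z$ therefore lies in a manifold of dimension
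\begin{equation}
20n_N-10n_{N-1}-n_{N-2}.
\end{equation}
For $N=44$ this is smaller than $10n_N$, the dimension of the space of metric jets, because
\[
10(n_{44}-n_{43})=162150<163185=n_{42}.
\]

So the projection of $Z$ to the metric jets has measure zero. By the Tarski--Seidenberg theorem it is semialgebraic, and hence its closure $\Sigma$ is nowhere dense. At every point where the 44-jet of $g$ lies outside $\Sigma$ we have $U=0$, which is (\ref{field}). We have not tried to minimize $N$.

Finally, choose a countable dense set of points in space-time. At each of them, the condition that the jet lie outside $\Sigma$ is open and dense in the Whitney $C^\infty$ topology on metrics. The metrics satisfying all these conditions form a residual set, and for them $U=0$ everywhere by continuity. This proves (III), with ``generic'' meaning residual.

Some restriction on the metric is necessary. In the vacuum $U=C$ solves (\ref{U}). This is why both $V=C/\kappa$ of \cite{Za} and $V=-C/\kappa$ are conserved there.

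\section{Conserved 4-index tensors in higher dimensions}

Here we call a tensor or a linear differential operator \emph{polynomial} if it is formed by products and contractions from $g$, $g^{-1}$, $\nabla$ and the Riemann tensor. Its coordinate components are rational functions of the jet of $g$. An identity between such objects, or its failure, can therefore be checked on positive definite metrics, and then carries over to every signature. For the construction below we take $g$ positive definite.

Let $\mathcal E$ be the bundle of curvature tensors. Let $\mathcal F$ be the bundle of tensors $Y_{klm}=-Y_{kml}$ with $Y_{[klm]}=0$. The divergence $\mathcal D$ maps sections of $\mathcal E$ to sections of $\mathcal F$, and the ranks are
\begin{equation}
e=\frac{d^2(d^2-1)}{12},\qquad f=\frac{d(d^2-1)}{3}.
\end{equation}
Thus $e>f$ exactly when $d\ge5$. If both bundles are replaced by their trace-free parts, the ranks are
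\begin{equation}
e=\frac{d(d+1)(d+2)(d-3)}{12},\qquad f=\frac{d(d^2-4)}{3}.
\end{equation}
Now $e-f=d(d+2)(d-1)(d-5)/12$, which is positive for $d\ge6$. We treat the two cases together, assuming $e>f$.

Let $j_N$ send a field to the list of its symmetrized covariant derivatives of orders $0,\dots,N$. Denote the bundles of such lists by $\mathcal E_N$ and $\mathcal F_N$. At any point, $j_N$ can take any prescribed value. Let $\mathcal D^*$ be the formal adjoint of $\mathcal D$. By the Ricci identity,
\begin{equation}
j_N\mathcal D^*=M\,j_{N+1},
\end{equation}
where $M:\mathcal F_{N+1}\to\mathcal E_N$ is a polynomial map that does not differentiate its argument. Choose $N$ so large that
\begin{equation}
e\binom{N+d}{d}>f\binom{N+1+d}{d}.
\end{equation}
Then $M$ is never surjective. Write
\begin{equation}
\det(t-MM^T)=t^\nu q(t),\qquad Q=q(MM^T),
\end{equation}
where $\nu\ge1$ is chosen so that the scalar invariant $q(0)$ is not identically zero. The map $Q$ is polynomial.

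On the dense set of jets where $q(0)\ne0$, the roots of $q$ are the nonzero eigenvalues of the symmetric map $MM^T$. There $Q$ is $q(0)$ times the orthogonal projector on $\ker MM^T=({\rm im}\,M)^\perp$. Hence $Q\not\equiv0$, and $QM=0$ for all metrics by continuity. The polynomial differential operator $L=(Qj_N)^*$, from $\mathcal E_N$ to $\mathcal E$, is therefore nonzero and satisfies
\begin{equation}
\mathcal DL=(Qj_N\mathcal D^*)^*=(QMj_{N+1})^*=0. \label{DL}
\end{equation}

It remains to apply $L$ to a suitable polynomial tensor. Let $s$ be the order of $L$ and $\ell(\xi)\not\equiv0$ its principal symbol. Consider the $d$ vectors obtained by applying the powers $0,\dots,d-1$ of $R^i{}_k$ to $\nabla^kR$. They form a basis whenever the Ricci eigenvalues are distinct and $\nabla R$ has a nonzero component along every eigenvector. This happens on a dense open set of jets. There the tensor products of these vectors, projected to $\mathcal E_N$, span $\mathcal E_N$. So one of these projected products, $w$, has $\ell(\xi)w\not\equiv0$.

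We use the invariants $\Box^nR$, as in \cite{NN}, and put
\begin{equation}
P^{(n)}=L(w\,\Box^nR).
\end{equation}
By (\ref{DL}), each $P^{(n)}$ is conserved. Let $2n+2$ exceed the orders in the metric of $w$ and of the coefficients of $L$. Then $P^{(n)}$ has order at most $2n+2+s$, and the metric derivatives of this order come only from $s$ derivatives acting on $\Box^nR$. The derivative of $P^{(n)}$ along $\delta\partial^Ig_{ik}=h_{ik}\xi^I$, $|I|=2n+2+s$, is
\begin{equation}
(\xi^2)^n\,(h_{ik}\xi^i\xi^k-\xi^2h^i{}_i)\,\ell(\xi)w\not\equiv0.
\end{equation}
So the order is exactly $2n+2+s$, and these tensors are linearly independent. For $d\ge6$ the trace-free construction gives infinitely many conserved tensors $H+P^{(n)}$ whose contraction is the Einstein tensor. This proves (IV). The tensors $P^{(n)}$ vanish in vacuum regions, so the ambiguity exhibited here arises inside matter.

\medskip
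We turn to (V), in any signature and any $d\ge4$. Let $P$ be a conserved expression in the metric alone, covariant under all coordinate changes and smooth near a flat metric $\bar g$. Its value on $\bar g$ is invariant under the isometries of $\bar g$, so it equals $a\gamma$. After subtracting $a\gamma$ we may assume that $P$ vanishes on flat metrics.

The linearization of $P$ at $\bar g$ has constant coefficients. Its full symbol is a sum $\sum_s\sigma_s(\xi,h)$, with $\sigma_s$ of degree $s$ in $\xi$. The linearized conservation law says that each $\sigma_s$ is transverse to $\xi$. The quadratic part of $[R,P]=0$, after polarization, is
\begin{equation}
\sum_s\Big([\rho(\xi,h),\sigma_s(\xi',h')]+[\rho(\xi',h'),\sigma_s(\xi,h)]\Big)=0.
\end{equation}
For $s\ne2$, the part of degree $s$ in $\xi'$ is $[\rho(\xi,h),\sigma_s(\xi',h')]=0$. By Lemma 1, $\sigma_s$ is a multiple of $\gamma$. Being transverse, it vanishes.

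By covariance the remaining term $\sigma_2$ is an invariant linear function of the linearized Riemann tensor. It is therefore a combination of the Riemann, Ricci and scalar terms that appear in (\ref{H}), with coefficients $c_1,c_2,c_3$ multiplying $R_{iklm}$, the four Ricci terms and $R\gamma_{iklm}$. Its divergence is
\[
(c_1+c_2)(\partial_lR_{km}-\partial_mR_{kl})+(\tfrac12c_2+c_3)(\bar g_{km}\partial_lR-\bar g_{kl}\partial_mR).
\]
The two brackets are independent, because the linearized Cotton tensor and $\partial R$ are independent. So $c_1=-c_2$ and $c_3=-c_2/2$, as in \cite{Mo,La}. The combination is a multiple of $H$, which proves (V).

\section{Conclusions}

In four dimensions the 4-index conservation law determines the theory of gravitation. Any local left side that contains derivatives of the fields and is identically conserved gives the equations (\ref{field}), and hence the Einstein equations with a cosmological constant. Linearity in the curvature, second order, the absence of other fields and general covariance are all consequences. In particular, the left sides of the field equations of nonlinear $f(R)$ gravity and of Weyl gravity are not contractions of any conserved 4-index expression.

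The gravitational part of the source is fixed as well. It is given by (\ref{V}) for $d=4,5$, and it cannot be altered by adding an identically conserved trace-free local term. For a generic four-dimensional metric it follows from the Einstein equations and the conservation law, and need not be postulated. These are statements of uniqueness. They do not show that $V_{iklm}$ has the positivity expected of an energy density.

The classification fails from $d=5$ on, and the uniqueness of $V_{iklm}$ fails from $d=6$ on. These are exactly the dimensions in which the corresponding conservation law has more unknowns than equations. The weak-field limit remains Einstein's in every dimension. A complete list of the conserved tensors for $d\ge5$, and the lowest order at which higher-derivative ones occur, are not determined here.

\end{document}
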